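\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill\rule{2.1mm}{2.1mm}\medskip}

\begin{document}
\title{{\bf Generalized special Lagrangian torus fibration for Calabi-Yau threefolds in toric varieties:\\ the singular fibres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a general Calabi-Yau hypersurface near the large complex limit in a toric fourfold, with a suitable K\"ahler metric, we complete the generalized special Lagrangian torus fibration to a family of cycles that covers the whole hypersurface, is parametrized by a closed 3-manifold, and is a fibration outside a set of real codimension four.
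\end{abstract}

\section{Introduction}
This paper continues the program of Ruan \cite{sl1,sl2,sl3}, whose goal is a generalized special Lagrangian torus fibration of a Calabi-Yau hypersurface near the large complex limit. ``Generalized'' means that the K\"ahler metric need not be Ricci-flat. We treat threefolds, and our concern is the part of the hypersurface that those papers leave uncovered.

Let $\Delta_0$ be a 4-dimensional reflexive polyhedron whose integral points generate the lattice. Let $P$ be a maximal projective crepant partial resolution of its toric variety \cite{Ba}. Let $s_0$ be the anti-canonical section that vanishes on the toric divisors, and let $f$ be another anti-canonical section. We consider
\[
X=X_t=\{s_0=tf\}\subset P
\]
for small $t$. The quintic and its mirror are examples.

In \cite{sl2} Ruan constructed, for a large class of hypersurfaces and a suitable toric metric, a fibration by smooth tori on an open set that represents the monodromy. In \cite{sl3} he did this for any toric metric, away from a small neighborhood of the expected singular locus. For the Ricci-flat metric of any polarized maximal degeneration, the work of Li \cite{Li} and Blum and Liu \cite{BL} gives a fibration of an open set with a fraction $1-\delta$ of the volume. None of these results reaches the singular fibres. Global constructions are known for Borcea-Voisin threefolds, by Gross and Wilson \cite{GW} with a degenerate metric and by Goldstein \cite{Go} on one example with a suitable K\"ahler metric. Singular fibres are also known in local models, with $T^2$-symmetry \cite{HL,G} and with circle symmetry in flat $\C^3$ \cite{J1,J2}. We know of no earlier construction that covers a quintic.

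In this paper we prove the following (theorem \ref{main}). For almost every $f$ and almost every small $t$, each K\"ahler class restricted from $P$ contains a K\"ahler form for which $X$ is covered by a continuous family of generalized special Lagrangian cycles. The family is parametrized by a closed 3-manifold, which is $S^3$ for the quintic and its mirror. Two members can meet only in a compact subset $\Sigma$ of a complex curve. So we get a continuous fibration of $X\setminus\Sigma$, and it is a smooth torus fibration on an open set of full measure.

The method is to make the metric exactly invariant under some local holomorphic circle action near every singular fibre. The fibres then reduce to pseudo-holomorphic curves in a 4-manifold. There are two difficulties. First, the local actions that come from different toric strata do not agree. We pass from one to another through an infinite sequence of 2-torus actions, in which consecutive terms share a circle. Second, the reduction is singular along the fixed curve of a circle action. We cross that level of the moment map with an energy estimate.

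The result stops short of the full conjecture in one respect: we do not prove that distinct members are also disjoint on $\Sigma$, that is, that the fibration map extends continuously to $\Sigma$. Also, unlike \cite{sl2,sl3}, we work only in dimension three, and our metric is a very small perturbation of a toric one.

Section 2 fixes the setting and the toric metric. Section 3 gives our version of Ruan's fibration. Section 4 contains two general lemmas. Sections 5, 6 and 7 treat the three kinds of regions that remain, and section 8 assembles the family.

\section{Basic setting}
The variety $P$ is simplicial and is smooth away from the torus fixed points \cite{Ba}. Let $D_1,\dots,D_N$ be its toric divisors and $\omega_P$ a toric (orbifold) K\"ahler form. We take $f$ with zero set transversal to all orbits. The closed unit polydiscs in the uniformizing charts at the fixed points cover $P$. In such a chart
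\[
X=\{z_1z_2z_3z_4=tf(z)\},\quad f(0)\neq0,\qquad
\Omega={\rm Res}\,\frac{dz_1dz_2dz_3dz_4}{z_1z_2z_3z_4-tf}.
\]
Where $z_1$ is a small function of the other variables, $X$ contains the {\bf coordinate tori} on which $|z_2|,|z_3|,|z_4|$ are constant. Moving them along the divisors shows that they all have the same class $e$. We rotate $\Omega$ so that $\kappa=\int_e\Omega>0$.

A {\bf special cycle} is an integral 3-cycle on whose oriented tangent planes the K\"ahler form vanishes and $\Omega$ is real and positive. It is calibrated by $\re\Omega$ for a conformal metric, so its mass equals its period. We use the following standard facts.
\begin{itemize}
\item Special cycles of bounded period form a weakly compact set, and weak convergence implies Hausdorff convergence of supports \cite{Fe}.
\item Near a smooth point of multiplicity one of the limit, the convergence is smooth with multiplicity one \cite{Al}.
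\item A flat $k$-cycle supported in a connected $k$-dimensional submanifold is a multiple of it (the constancy theorem \cite{Fe}).
\item The deformations of a smooth compact generalized special Lagrangian $L$ form a manifold with tangent space $H^1(L,\R)$, and they persist under small exact changes of the K\"ahler form (McLean \cite{ML}; see also \cite{Go}).
\end{itemize}

\begin{lm}\label{per}
For almost every $f$ and almost every small $t$, every real period of $\Omega$ on $H_3(X,\Z)$ lies in $\kappa\Z$.
\end{lm}
\pf Let $tf$ range over the Zariski open set of sections for which $X$ is smooth and transversal to the orbits. For each of the countably many classes $\gamma$, the ratio of the periods of $\gamma$ and $e$ is a multivalued meromorphic function. If it is not constant, it is real only on a null set. Suppose it is a constant $r$. We show that $r\in\Z$.

Keeping $t$ small, deform $f$ to a general section with positive coefficients and make $t$ positive. On the positive real orthant, $f/s_0$ is a proper strictly convex function of the logarithmic coordinates. So $X$ meets the orthant in a sphere $\delta$. This sphere has nonzero period and meets a coordinate torus transversally in one point. As $t$ increases, $\delta$ shrinks to a node. Other singular hypersurfaces on the way are avoided by small detours, which do not affect $\delta$.

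This node is the only singular point of its hypersurface. Indeed, the hypersurfaces so obtained are Zariski dense in the discriminant. The monomials embed the torus, because the integral points of $\Delta_0$ generate the lattice. So by biduality \cite{GKZ} a general member of the discriminant has one singular point. The Picard-Lefschetz formula, applied to the identity $\int_\gamma\Omega=r\int_e\Omega$, now gives $\gamma\cdot\delta=r\,e\cdot\delta=\pm r$. \qed

From now on $(f,t)$ is as in lemma \ref{per}. Write $\tau=|t|=e^{-T}$. Fix constants $0<c\ll\eps\ll1$, take $t$ small in terms of them, and put $R=\tau^{-c}$. Constants in exponents and in terms $O(cT)$ do not depend on $c$ or $\eps$.

\medskip
\noindent{\bf The toric metric:} Let $a_i=-\log\|s_i\|\geq0$, where $s_i$ defines $D_i$ and the norms are torus invariant. For $I\subset\{1,\dots,N\}$ with $|I|\geq2$ put
\[
\theta_I=\frac1{|I|}\Big(T-\sum_{j\notin I}a_j\Big).
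\]
Let $\Theta$ be a regularized maximum of the $\theta_I$. It is smooth, convex and nondecreasing in them, it commutes with adding a constant, and $0\leq\Theta-\max\theta_I\leq1$. It ignores any argument smaller than $\Theta-3$. We have $T/4-C\leq\Theta\leq T/2+1$. Put $m_i=\Theta-a_i$ and $p_j=-\partial\Theta/\partial a_j\geq0$. Since $a_j=(|I|+1)\theta_{I\cup\{j\}}-|I|\theta_I$ for $j\notin I$,
\begin{equation}\label{pj}
p_j>0\ \Longrightarrow\ m_j\geq-3N .
\end{equation}
Take a smooth function $\psi$ with $\psi''>0$, $\psi(x)=e^{2x}$ for $x\leq-1$, and $\psi''=1$ for $x\geq0$. Define
\[
\omega=AT\omega_P+dd^cE,\qquad E=\sum_i\psi(m_i).
\]
At a point $p$ of a unit polydisc put $r_i=|z_i(p)|+e^{-\Theta(p)}$. We call the $z_i/r_i$, on a ball of fixed size about $p$, {\bf adapted coordinates}.

\begin{lm}\label{met}
For a large constant $A$, $\omega$ is a toric K\"ahler form. In adapted coordinates it is bounded below by a fixed multiple of the Euclidean form, and it has a potential whose derivatives of each order are $O(T^2)$.
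\end{lm}
\pf By (\ref{pj}), $\Theta$ does not depend on $a_i$ where $m_i<-3N$, and there $\psi(m_i)=e^{2\Theta}\|s_i\|^2$. Elsewhere $a_i$ has bounded derivatives in adapted coordinates. This gives smoothness and the upper bounds.

As a function of $a$, $E$ has Hessian at least $\sum\psi''(m_i)\,dm_i^2$. We have $(1+\sum p_j)d\Theta=\sum p_j\,dm_j$. With (\ref{pj}), this shows that the Hessian is at least $C^{-1}\sum\psi''(m_i)\,da_i^2$. The remaining terms $(\partial E/\partial a_i)\,dd^ca_i$ are bounded by $CT\omega_P$. Finally $\psi''(m_i)$ is comparable to $|z_i|^2/r_i^2$. \qed

A function on $X$ is {\bf small} if it is locally the restriction of a function whose derivatives of order $\leq6$ in adapted coordinates are $O(\tau^{\eps/10})$. If $u$ is small, then $\omega+dd^cu$ is K\"ahler.

Let $a_{(1)}\geq a_{(2)}\geq\cdots$ be the $a_i$ in decreasing order, and let $m_{(i)}=\Theta-a_{(i)}$. On $X$ we have $\sum a_j\geq T-C$. Hence $\theta_I\leq(a_{(1)}+a_{(2)})/2+C$ for all $I$, and so
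\begin{equation}\label{mm}
m_{(1)}+m_{(2)}\leq C .
\end{equation}
For $k=1,\dots,4$ put
\[
V_k=\{p\in X:\ a_{(4)}\leq kcT,\ m_{(2)}\leq kcT\}.
\]
On $V_4$ we have $a_{(2)}\geq T/5$. The part of $V_4$ with $a_{(3)}\geq\eps T/2$ is a disjoint union of pieces, each near a 1-dimensional orbit $\ell$. The part with $a_{(3)}\leq3\eps T$ is a disjoint union of pieces, each near a 2-dimensional orbit $O$. The overlaps are called {\bf edges}. They are indexed by the pairs $\ell\subset\overline O$.

\section{Fibration outside $V_1$}
\begin{lm}\label{flat}
Let $u$ be small. Through each point of $X\setminus V_1$ passes a generalized special Lagrangian torus for $\omega+dd^cu$ that is a graph of $C^{2,\alpha}$-norm $O(\tau^{c/2})$ over a coordinate torus. It is the only one through that point that is such a graph of norm $O(\tau^{c/4})$. These tori form a smooth fibration of an open set. On each of them $a_{(4)}$ and $m_{(2)}$ vary by $O(1)$, and $m_{(2)}\geq-C$.
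\end{lm}
We call these tori {\bf flat fibres}. The construction uses $u$ only near the torus.

\medskip
\pf Order the coordinates of a polydisc so that $a_1\geq\dots\geq a_4$. The other $a_j$ are bounded there.

Suppose $a_{(4)}>cT$. Then $f=f(0)+O(\tau^c)$, so near the coordinate torus $X$ is the graph
\[
z_1=tf(0)(z_2z_3z_4)^{-1}(1+O(\tau^c)).
\]
Also $\Theta\geq\theta_{\{1,2\}}=(a_1+a_2)/2+O(1)$, so $m_2\geq-C$.

Suppose $m_{(2)}>cT$. By (\ref{mm}) and (\ref{pj}), $p_1=0$. So some $I\ni1$ has $\theta_I\geq\Theta-3$. Then
\[
T-\sum_{j\neq1}a_j=|I|\theta_I-\sum_{j\in I\setminus\{1\}}a_j\geq\Theta+m_2-C .
\]
Hence near the coordinate torus $X$ is a graph with $z_1=O(\tau^ce^{-\Theta})$.

In both cases $\zeta_j=\log z_j$, $j=2,3,4$, are coordinates, and $r_j$ is comparable to $|z_j|$ for these $j$. Up to errors $O(\tau^cT^C)$ in $C^4$, the form $\Omega$ is a constant multiple of $d\zeta_2d\zeta_3d\zeta_4$ and the K\"ahler form is $dd^c\Phi_*(\re\zeta)$. Here $\Phi_*$ comes from the toric potential by putting $z_1=tf(0)/z_2z_3z_4$ in the first case and $z_1=0$ in the second. By lemma \ref{met}, its Hessian is bounded below and its derivatives are $O(T^2)$.

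Consider graphs $\re\zeta=b+v(\im\zeta)$, where $b\in\R^3$ and $v$ has mean zero. Restrict the K\"ahler form and $\im\Omega$ to such a graph. This gives a map from $v\in C^{2,\alpha}$ to pairs of exact forms of class $C^{1,\alpha}$. For the model, its derivative at $v=0$ is
\[
v\longmapsto\big(d(Hv\cdot d\im\zeta),\ {\rm div}\,v\big),\qquad H={\rm Hess}\,\Phi_*(b),
\]
up to constants. This operator has constant coefficients and an inverse of norm at most $T^C$. The contraction principle gives a solution of norm $O(\tau^{c/2})$, unique among those of norm at most $T^{-C}$. Its derivative in $b$ is also $O(\tau^{c/2})$, so the solutions form a fibration.

Two descriptions that omit the same divisor have the same coordinate tori. If they omit different divisors, then $m_{(2)}\leq C$ by (\ref{mm}). Then both belong to the first case, and the coordinate tori agree up to $O(\tau^c)$. So uniqueness shows that the local fibrations agree. \qed

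\section{Symmetry and filling}
The first lemma is well known for smooth submanifolds; see for instance \cite{Yu}.

\begin{lm}\label{inv}
Let $L$ be a special cycle with connected support. Let $Z$ be a vector field near $L$ that preserves $\Omega$ and is Hamiltonian, with moment map $\mu$. Then $Z$ is tangent to $L$ and $\mu$ is constant on its support.
\end{lm}
\pf The exact form $d\mu\wedge\iota_Z\im\Omega$ restricts on the tangent planes of $L$ to $\pm|Z^\perp|^2\re\Omega$, with a fixed sign. So $Z$ is tangent to $L$ and $d\mu$ vanishes along $L$. Then the part of $L$ in $\{a<\mu<b\}$ is a cycle for almost all $a,b$. Each nonzero one has mass at least $\kappa$. So $\mu$ takes finitely many values on the support, and hence one value. \qed

Suppose $Z$ generates a free proper action. Then the quotient $M$ of a level of $\mu$ is a K\"ahler surface $(M,\bar\omega)$, and $\iota_Z\Omega$ descends to a nowhere vanishing holomorphic 2-form $\bar\Omega$. Invariant generalized special Lagrangians in the level correspond to generalized special Lagrangian surfaces in $M$ \cite{G}. The function $\mu$ is strictly monotone in the imaginary direction of a complex orbit. So if the complex orbits are connected, $M$ is an open subset of the complex quotient.

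At each point, $|\bar\Omega|\bar\omega$, $\re\bar\Omega$ and $\im\bar\Omega$ form a hyperk\"ahler triple. Let $J$ be the almost complex structure that belongs to $\re\bar\Omega$. It is tamed by this closed form, $c_1(J)=0$, and its complex lines are exactly the generalized special Lagrangian planes. So Gromov compactness, positivity of intersections and the adjunction formula apply \cite{Gr,MS}. The next lemma is an argument of Gromov's type; compare \cite{CJL} for the hyperk\"ahler case.

Let $M$ be a connected open subset of a complex surface $M^\C$ on which $\bar\Omega$ is defined, and let $w:M^\C\to\C^*$ be holomorphic. Let $\bar e\in H_2(M^\C,\Z)$ satisfy $\bar e\cdot\bar e=0$ and have period $\bar\kappa>0$. Assume that no class has period in $(0,\bar\kappa)$. A {\bf leaf} is a compact $J$-holomorphic curve in $M$ of class $\bar e$. By the assumption on periods a leaf is irreducible and simple. Therefore distinct leaves are disjoint.

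\begin{lm}\label{fill}
Suppose that the leaves meeting any given compact subset of $M$ stay in a compact subset of $M$. Suppose also that some leaf is a torus on which $w$ is not null-homotopic. Then every point of $M$ lies on a leaf. All leaves are embedded tori, except for a locally finite set of spheres with one node.
\end{lm}
\pf Let $M^\circ$ be the union of the embedded torus leaves on which $w$ is not null-homotopic. Such a leaf has a 2-dimensional family of deformations. A nonzero deformation field has no zeros, since its zeros have positive index and the normal bundle is trivial. So $M^\circ$ is open.

By Gromov compactness, a boundary point of $M^\circ$ lies on a leaf $L$ that is a limit of such tori. By adjunction, $L$ is an embedded torus, a sphere with one cusp, or a sphere with one transverse node. In the first case the convergence is smooth and $L\subset M^\circ$. The second case is impossible, since $w$ would be null-homotopic on a neighborhood of $L$.

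A sequence of distinct nodal leaves cannot converge. The limit would be nodal, and the convergence of the spheres would be smooth, as there is no bubbling. Then one branch of a nearby leaf would meet the other branch of the limit. So the nodal leaves in the closure of $M^\circ$ are locally finite, and their complement is connected. The set $M^\circ$ is nonempty, open and closed in that complement. \qed

\section{Fibration near the 1-dimensional orbits}
Near an orbit of dimension $d=1$ or $2$, put $k=4-d$ and use coordinates $(z,w)\in\C^k\times(\C^*)^d$. Then $X=\{z_1\cdots z_k=tF(z,w)\}$, where $F$ is polynomial in $z$ and a Laurent polynomial in $w$. Put $F_0(w)=F(0,w)$. The corresponding piece of $V_4$ lies well inside the domain
\[
\begin{array}{lll}
|z_i|<\tau^{\eps/2}R^C,&|\log|w||<CcT&(d=1),\\[2pt]
|z_i|<\tau^{1/6},&|\log|w_j||<C\eps T&(d=2).
\end{array}
\]

\begin{lm}\label{nf}
On this domain there is a holomorphic embedding $\Psi$, equal to the identity up to $O(\tau^{\eps/3})$ in adapted coordinates, that takes a hypersurface $Y=\{z_1\cdots z_k=tG(w)\}$ to $X$. It satisfies
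\[
\Psi^*\Omega={\rm const}\cdot U(w)\,d\log z_1\cdots d\log z_{k-1}\,d\log w,\qquad U=1+O(\tau^{\eps/3}).
\]
Here $d\log w$ is the invariant volume form of $(\C^*)^d$. If $d=1$ then $G=F_0$. If $d=2$ then $\Psi$ preserves $w$.
\end{lm}
\pf We work on a slightly larger domain and use Cauchy estimates.

Let $d=1$. Since $F_0$ has simple zeros, there are Laurent polynomials $q_1,q_2$ with $q_1F_0+q_2wF_0'=1$. Consider the equation
\[
e^{\sigma q_1}F(z_1e^{-\sigma q_1},z_2,z_3,we^{\sigma q_2})=F_0(w).
\]
At $\sigma=0$ the difference of the two sides is $O(\tau^{\eps/2}R^C)$, and its $\sigma$-derivative is $1+O(\tau^{\eps/2}R^C)$. The second derivative is $O(R^C)$. So there is a holomorphic solution $\sigma=O(\tau^{\eps/2}R^C)$. The map $(z_1e^{-\sigma q_1},z_2,z_3,we^{\sigma q_2})$ pulls $z_1z_2z_3/F$ back to $z_1z_2z_3/F_0$. Its Jacobian for the logarithmic volume form is holomorphic and close to $1$.

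Let $d=2$. On a fixed bidisc, $z_1z_2-tF$ differs from $z_1z_2$ by $O(\tau^{1-C\eps})$. The Morse lemma with parameter $w$ gives a change of $z$, of the same size, that turns it into $z_1z_2-tG(w)$. Since $r_i\geq C^{-1}\tau^{1/2}$, this change has size $O(\tau^{1/2-C\eps})$ in adapted coordinates.

In both cases $\Omega$ has become $U_1\Omega_0$, where $\Omega_0$ is the logarithmic form in the statement and $U_1$ is holomorphic and close to $1$. Let $R_1,\dots,R_{k-1}$ generate the compact torus that rotates the $z_i$ and preserves their product. Let $\bar U$ be the average of $U_1$ over this torus. On $Y$ it is a function $U(w)$. Integrating along one circle at a time, write $U_1-\bar U=\sum R_j(v_j)$, with $v_j$ holomorphic and bounded by $C\sup|U_1-1|$. Put $U_s=\bar U+s(U_1-\bar U)$. The flow of $-U_s^{-1}\sum v_jR_j$ preserves $w$ and $\prod z_i$, and at time one it pulls $U_1\Omega_0$ back to $\bar U\Omega_0$. \qed

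So there is a 2-torus $\T$ acting near $\ell$ and a circle acting near $O$, both holomorphic and preserving $\Omega$. Let $\Phi$ be a toric potential of $\omega$ on $\C^k\times(\C^*)^d$. Define invariant potentials $\varphi_\ell$ and $\varphi_O$ on $X$ as $\Phi\circ\Psi^{-1}$. The functions $\varphi_\ell-\Phi$ and $\varphi_O-\Phi$ are small. The second does not depend on the choice of $\Phi$, because $\Psi$ preserves $w$ and two toric potentials differ by an affine function of the $\log|w_j|$.

On an edge, number the coordinates at $\ell$ so that $O=\{z_1=z_2=0\}$. Let $Z_1$ and $Z_2$ be the generators of $\T$ that rotate $(z_1,z_2)$ and $(z_3,z_2)$ with weights $(1,-1)$.

\begin{lm}\label{ht}
There is an affine function $h$ of the moment map of $Z_2$ for $\varphi_\ell$ such that $h=a_3+O(cT)$ on the edge.
\end{lm}
\pf On the edge $\theta_{\{1,2\}}=T/2-O(\eps T)$, while every other $\theta_I$ is at most $2T/5$. So $\Theta=\theta_{\{1,2\}}=(T-a_3)/2+O(cT)$. Also $p_1=p_2=0$ and $p_3=1/2$. The terms $\psi'(m_1)$ and $\psi'(m_2)$ are $O(cT)$, and $\psi'(m_j)=m_j+O(1)$ for $j\geq3$. For $i\leq3$ put $\mu_i=\partial\Phi/\partial\log|z_i|$. Then
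\[
\mu_i=\psi'(m_i)+p_i\sum_j\psi'(m_j)+O(1).
\]
Hence $\mu_3-\mu_2=NT/4-(N+6)a_3/4+O(cT)$. \qed

\noindent{\bf Local model:} The form $\iota_{Z_1}\iota_{Z_2}\im\Omega$ is the imaginary part of a constant multiple of $U(w)\,d\log w$. By lemma \ref{inv} it vanishes on the flat fibres of $dd^c\varphi_\ell$, and $w$ winds once on them. So it equals $d\rho$ for a function $\rho(w)$, whose levels are circles close to $|w|={\rm const}$. The levels of
\[
(\mu_1-\mu_2,\ \mu_3-\mu_2,\ \rho)
\]
are generalized special Lagrangian, as in \cite{HL,G}. We call their connected components {\bf $\T$-fibres}.

\begin{lm}\label{tf}
A $\T$-fibre through a point of $V_2$ with $a_{(3)}\geq3\eps T/4$ is either a flat fibre of $dd^c\varphi_\ell$ or a compact subset of $V_1$. It is a special cycle of class $e$, and it depends continuously on the point.
\end{lm}
\pf A flat fibre is invariant by lemma \ref{inv}, so it is a $\T$-fibre. Any other $\T$-fibre through such a point can leave $V_1$ only along an edge. This is excluded by lemma \ref{ht}, since $h$ is constant on the fibre.

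For fixed $w$, the map $(\mu_1,\mu_2,\mu_3)$ embeds the orbit space of $\C^3$ onto a convex relatively open subset of the closed orthant. By convexity of $\Phi$, $|z_1z_2z_3|$ increases strictly in the direction $(1,1,1)$, and it vanishes on the boundary of the orthant. So over each $w$ there is at most one $\T$-orbit with given $\mu_1-\mu_2$ and $\mu_3-\mu_2$. Its existence is an open condition and it varies continuously. Hence a compact $\T$-fibre consists of one orbit over each point of a circle $\rho={\rm const}$. The remaining claims follow. \qed

\section{Fibration along the edges}
Fix an edge, and identify $X$ with $Y$ by the map $\Psi$ of $\ell$. Put
\[
x=\tau^{-(1-\eps)/2}z_1,\qquad y=\tau^{(1-\eps)/2}z_2z_3/t,\qquad z=\tau^{-\eps}z_3 .
\]
Then $Y$ is $xy=F_0(w)$. The field $Z_1$ rotates $(x,y)$, and $Z_2$ rotates only $z$. For $0\leq\sigma\leq2$ let $Y_\sigma\subset Y$ be the domain
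\[
|x|,\ |y|,\ |z|^{\pm1},\ |w|^{\pm1}<e^\sigma R^K .
\]
We fix $K$ so large that $Y_0$ contains, with room to spare, the part of the edge where $|h-\eps T|\leq4$.

Let $\|\cdot\|_\sigma$ be the supremum over $Y_\sigma$ of the components of a vector field in $(x,y,\log z,\log w)$. At each point one of $x$, $y$, $wF_0'$ has modulus at least $R^{-C}$. So $Y_2$ has holomorphic charts of size $R^{-C}$, and a Cauchy estimate with a loss $\sigma$ of domain costs a factor $(R/\sigma)^C$. These coordinates are comparable with adapted coordinates up to factors $R^C$.

Let $Z_O$ generate the circle action that comes from $O$. By lemma \ref{nf}, $\|Z_O-Z_1\|_2\leq\tau^{\eps/4}$. The next proposition is proved by Newton's method. Its product of factors of pure weight recalls the formal factorization of Kontsevich and Soibelman \cite{KS}.

\begin{prop}\label{fac}
There are holomorphic vector fields $\xi_j$, $j\geq1$, preserving $\Omega$, with time-one flows $g_j$, such that:
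\begin{enumerate}
\item $\|\xi_j\|_{3/2}\leq C_k\tau^{\eps/8}j^{-k}$ for every $k$;
\item each $g_j$ commutes with a circle in $\T$ that acts nontrivially on $z$;
\item $G_j=g_1\circ\dots\circ g_j$ converges on $Y_1$ to a map $G_\infty$ with $G_\infty^*Z_O=Z_1$.
\end{enumerate}
\end{prop}
\pf Suppose that $Z_1+\Xi$ preserves $\Omega$, has a $2\pi$-periodic flow, and $\|\Xi\|_s\leq\delta$. Expand $\Xi=\sum\Xi_{m,l}$ in weights, with $[Z_1,\Xi_{m,l}]=im\,\Xi_{m,l}$ and $[Z_2,\Xi_{m,l}]=il\,\Xi_{m,l}$. Each term preserves $\Omega$. Elements of the complexified torus near $\T$ map $Y_{s-\sigma}$ into $Y_s$. Therefore
\[
\|\Xi_{m,l}\|_{s-\sigma}\leq C\delta e^{-\sigma(|m|+|l|)/C}.
\]

The part $\Xi^0=\sum_l\Xi_{0,l}$ is quadratically small. Indeed, $Z_1$ is linear in our coordinates. By variation of constants, the time $2\pi$ flow of $Z_1+\Xi$ moves a point by $2\pi\Xi^0+O((R/\sigma)^C\delta^2)$, and this flow is the identity.

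Put $n=C\sigma^{-1}\log(1/\delta)$. Let $g$ be the composition, in any order, of the time-one flows of the fields
\[
\Xi_{m,l}/(im),\qquad m\neq0,\quad |m|+|l|\leq n .
\]
Each of these flows commutes with the kernel of the character $(m,l)$. Since $m\neq0$, this kernel contains a circle that moves $z$. Pulling back by $g$ removes the chosen terms $\Xi_{m,l}$ to first order. What remains is $\Xi^0$, the tail of the series, and quadratic terms. So
\[
\|g^*(Z_1+\Xi)-Z_1\|_{s-2\sigma}\leq(Rn/\sigma)^C\delta^2 .
\]

Iterate this with $\sigma_i=2^{-i-4}$ and $\delta_i=\delta_0^{(3/2)^i}$, starting from $\delta_0=\tau^{\eps/4}$. Since $c\ll\eps$, the right side at step $i$ is at most $\delta_{i+1}$. The factors of step $i$ have size at most $C\delta_i$. Their indices satisfy $j\leq C9^iT^2$. So $j^k\delta_i^{1/2}$ is bounded for each $k$. This gives 1, and 3 follows. \qed

\noindent{\bf The K\"ahler form:} For $0\leq j\leq\infty$, with $G_0={\rm id}$, put
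\[
\T_j=G_j\T G_j^{-1},\qquad\varphi_j=\varphi_\ell\circ G_j^{-1},\qquad h_j=h\circ G_j^{-1}.
\]
The torus $\T_j$ preserves $\Omega$, $\varphi_j$ and $h_j$. Lemma \ref{tf} holds for its fibres in the range $|h_j-\eps T|\leq3$. The tori $\T_{j-1}$ and $\T_j$ share a circle $K_j$ that moves $z$, and $Z_O$ generates a circle in $\T_\infty$.

Put $b_j=\eps T+1/(j+1)$ and $b_\infty=\eps T$. For $1\leq j<\infty$ let $\chi_j$ be a function of $h_j$ that changes from $0$ to $1$ as $h_j$ decreases through the middle third of $[b_j,b_{j-1}]$. Let $\chi_\infty$ be a function of $h_\infty$ that changes from $0$ to $1$ as $h_\infty$ decreases from $\eps T-1$ to $\eps T-2$. Compute $\varphi_O$ with the same $\Phi$ as $\varphi_\ell$, and define
\[
\varphi=\varphi_0+\sum_{1\leq j<\infty}\chi_j(\varphi_j-\varphi_{j-1})+\chi_\infty(\varphi_O-\varphi_\infty).
\]
The derivatives of $\chi_j$ grow only like powers of $jR$. So by proposition \ref{fac} the sum converges in $C^\infty$, and $\varphi-\Phi$ is small.

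The same proposition shows that $h_j-h_{j-1}$ is negligible compared with $b_j-b_{j+1}$. So the hypersurfaces $H_j=\{h_j=b_j\}$ are disjoint and in order, and $\varphi$ has the following properties.
\begin{itemize}
\item It equals $\varphi_\ell$ on the side of $H_0$ towards $\ell$, and $\varphi_O$ for $h\leq\eps T-3$.
\item It equals $\varphi_j$ near $H_j$ for $j<\infty$, and $\varphi_\infty$ for $\eps T-1\leq h_\infty\leq\eps T$. We call these regions {\bf collars}.
\item Between $H_{j-1}$ and $H_j$ it equals the $K_j$-invariant function $\varphi_{j-1}+\chi_j(\varphi_j-\varphi_{j-1})$.
\item For $h_\infty\leq\eps T$ it is $Z_O$-invariant.
\end{itemize}
The functions $\varphi_\ell-\Phi$, $\varphi-\Phi$ and $\varphi_O-\Phi$ therefore fit together to a small function $u$ on $V_4$. Take a cutoff $\chi$, with bounded derivatives in adapted coordinates, that equals $1$ on $V_3$ and is supported in $V_4$. From now on the K\"ahler form is
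\[
\omega'=\omega+dd^c(\chi u),
\]
and flat fibres are those of $\omega'$.

Let $W$ be the complement of the flat fibres that meet the closure of $X\setminus V_2$. It is open, and $V_1\subset W\subset V_2$. The $\T_j$-fibres in a collar are special for $\omega'$. Those not contained in $V_1$ are flat fibres, by lemma \ref{tf} and the uniqueness in lemma \ref{flat}. Hence no flat fibre crosses an $H_j$.

The $H_j$ cut $W$ into open pieces: a piece $W_\ell$ for each $\ell$, a piece $W_O$ for each $O$, and on each edge the slabs $W_j$ between $H_{j-1}$ and $H_j$. The piece $W_\ell$ is filled by $\T$-fibres. We call these, the flat fibres and the fibres in the collars {\bf known fibres}.

In each $W_j$ and $W_O$, the flat fibres and the fibres in the open collars fill the complement of a compact set $Q$. By lemma \ref{inv}, the known fibres in the piece and on its boundary are invariant under $K_j$, respectively $Z_O$. So the circle acts on the piece.

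\begin{prop}\label{slab}
Each slab is a disjoint union of special cycles of class $e$, which include the known fibres and depend continuously on a point through which they pass. In each level of the moment map of $K_j$, all but finitely many of them are smooth tori.
\end{prop}
\pf Conjugate by $G_{j-1}$. Then $K_j$ is the circle of the field $Z=Z_2+rZ_1$ for some rational $r$. Pass to the cover on which $\log z$ is defined. There $Z$ generates a free proper action of $\R$. The quotient $M_\lambda$ of a level of its moment map is identified with the part of that level where $z>0$. The complex quotient map is
\[
(xz^{-r},yz^{r},w)\in M^\C=\{xy=F_0(w)\},
\]
where $w$ ranges over the annulus on which $U$ is defined. The potential $\varphi_{j-1}+\chi_j(\varphi_j-\varphi_{j-1})$ is invariant and strictly plurisubharmonic on all of $Y_0$. The complex orbits in the cover of $Y_0$ are convex strips. So $M_\lambda$ is an open subset of $M^\C$.

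The reduced form $\bar\Omega$ is a constant multiple of $U(w)\,d\log x\,d\log w$. Let $\bar e$ be the class of the $Z_1$-orbits over a circle $|w|={\rm const}$. Its period is $\kappa/2\pi$. Any class in $H_2(M^\C,\Z)$, multiplied by a circle in $z$, is represented by a 3-cycle in $Y_0$. So the assumption on periods in lemma \ref{fill} follows from lemma \ref{per}.

The known fibres reduce to leaves. Any other leaf lies in the image of $Q$, which is compact. No component of $M_\lambda$ is compact, so each contains an open set of known fibres, and these include tori on which $w$ winds. Hence lemma \ref{fill} applies to every component.

The time $2\pi$ flow of $Z$ is a map of finite order on $M_\lambda$ that permutes the leaves and fixes the known ones. The torus leaves in a component form a connected surface. A diffeomorphism of finite order that fixes an open subset of a connected surface is the identity. So this map fixes all torus leaves, and by continuity all leaves. Each leaf therefore sweeps out a compact special cycle in $W_j$. These cycles depend continuously on the leaf and on $\lambda$, by Gromov compactness and the disjointness of leaves. \qed

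\section{Fibration near the 2-dimensional orbits}
In this section $t$ is fixed and constants may depend on it. On $W_O$ we use the coordinates $(z_1,z_2,w)$ of lemma \ref{nf}. The fixed set of $Z_O$ is the smooth complex curve
\[
\mathcal C=\{z_1=z_2=0,\ G(w)=0\}.
\]
We also regard $\mathcal C$ as a curve in the domain $M^\C\subset(\C^*)^2$ of $w$. It has no compact component. The flat fibres avoid it, since $m_{(2)}\geq-C'$ on them for a constant $C'$ independent of $t$.

The form $\omega'$ is exact on $W_O$. Let $\eta$ be an invariant primitive. Then $\mu=\eta(Z_O)$ is a moment map that vanishes on $\mathcal C$. Two points of $W_O$ in one fibre of $w$ are joined in that fibre within $V_3$, where the invariant potential $\varphi_\infty+\chi_\infty(\varphi_O-\varphi_\infty)$, or $\varphi_O$, is defined. So $w$ identifies each quotient $M_\lambda=\mu^{-1}(\lambda)/S^1$ with an open subset of $M^\C$.

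The reduced K\"ahler form $\bar\omega_\lambda$ is smooth for $\lambda\neq0$, and $\bar\omega_0$ is smooth off $\mathcal C$. The form $\bar\Omega$ is a constant multiple of $U\,d\log w_1\,d\log w_2$, the same for all $\lambda$. The domain $M^\C$ is homotopy equivalent to a 2-torus, and the known fibres reduce to its fundamental class $\bar e$.

As in proposition \ref{slab}, lemma \ref{fill} applies for every $\lambda\neq0$. There are no nodal leaves, since $\pi_2(M^\C)=0$. So $W_O\cap\{\mu\neq0\}$ is fibred by smooth special tori. We also call these tori leaves.

A weak limit of leaves with $\lambda\to0$ is an invariant special cycle in $\{\mu=0\}$. It is either a known fibre or is contained in $Q$. In the second case we call it a {\bf limit cycle}. The limit cycles cover $Q\cap\{\mu=0\}$, because $\{\mu\neq0\}$ is dense. For a limit cycle $L$, let $\bar L$ be its image in $M_0\setminus\mathcal C$. The main point is that the limit cycles do not depend on the sequence of levels, nor on the signs of those levels.

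\begin{lm}\label{cross}
Let $L$ be a limit cycle, and let $\lambda_n'\to0$ be any sequence of nonzero levels. There are leaves in $M_{\lambda_n'}$ that converge to $\bar L$ as currents in the complement of $\mathcal C$.
\end{lm}
\pf Let $L$ be the limit of leaves $L_n$ at levels $\lambda_n$. Let $Q_0=w(Q\cap\{\mu=0\})$, and choose a compact neighborhood $M'$ of $Q_0$ in $M_0$. For large $n$ put
\[
\omega^s=(1-s)\bar\omega_{\lambda_n}+s\,\bar\omega_{\lambda_n'},\qquad0\leq s\leq1 .
\]
These are smooth K\"ahler forms near $M'$. We will deform the image of $L_n$ along this path.

We first estimate a primitive of $d\omega^s/ds$. The form $\eta-\lambda\,d\arg z_1$ for $\lambda>0$, or $\eta+\lambda\,d\arg z_2$ for $\lambda<0$, descends to a primitive $\gamma_\lambda$ of $\bar\omega_\lambda$. Near $\mathcal C$,
\[
\mu=c_1|z_1|^2-c_2|z_2|^2+O(|z|^3),
\]
with $c_1,c_2$ positive functions on $\mathcal C$. So $|z_1|^2\geq\lambda/C$ on a level $\lambda>0$, and the term $\lambda\,d\arg z_1$ has norm $O(|\lambda|^{1/2})$. The same holds for $z_2$ when $\lambda<0$.

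Choose a smooth 1-form $\eta_0$ near $M'$ with the same pull-back to $\mathcal C$ as $\eta$. Both $\eta$ and $w^*\eta_0$ are invariant, so at points of $\mathcal C$ they vanish on the normal directions. Hence they are equal at those points. Since the quotient map from a level is a Riemannian submersion,
\[
|\gamma_\lambda-\eta_0|_{\bar\omega_\lambda}\leq C\big(|z|+|\lambda|^{1/2}\big).
\]
The right side is uniformly small over a small neighborhood of $\mathcal C$ when $\lambda$ is small. Away from $\mathcal C$ the forms $\gamma_\lambda$ converge uniformly as $\lambda\to0$. Now put $\gamma=\gamma_{\lambda_n'}-\gamma_{\lambda_n}$. Using $\omega^s\geq(1-s)\bar\omega_{\lambda_n}$ and $\omega^s\geq s\,\bar\omega_{\lambda'_n}$, we get
\begin{equation}\label{gam}
\sup_{M'}|\gamma|_{\omega^s}\leq\frac{o(1)}{\sqrt{s(1-s)}}\qquad(n\to\infty).
\end{equation}

Next we estimate the motion. Let $L^s\subset M'$ be a path of torus leaves for $\omega^s$, starting at the image of $L_n$, with normal velocity $v$. Put $\alpha=\iota_v\omega^s|_{L^s}$ and $\beta=\iota_v\im\bar\Omega|_{L^s}$. For fixed $s$, the class $[\beta]$ identifies the deformations of a leaf with its first cohomology. So by McLean's theorem the path can be continued locally, in a unique way, with $\beta$ exact.

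Differentiating $\omega^s|_{L^s}=0$ shows that $\alpha+\gamma$ is closed on $L^s$. A computation in a unitary frame gives, on $L^s$ and for any 1-form $\vartheta$,
\[
\beta\wedge\alpha=|v|^2\re\bar\Omega,\qquad|\beta\wedge\vartheta|\leq|v|\,|\vartheta|\re\bar\Omega .
\]
Therefore $\int|v|^2\re\bar\Omega=-\int\beta\wedge\gamma$, and so
\[
\Big(\int_{L^s}|v|^2\re\bar\Omega\Big)^{1/2}\leq\bar\kappa^{1/2}\sup_{M'}|\gamma|_{\omega^s}.
\]
For a smooth 2-form $\phi$ write $d\phi=\im\bar\Omega\wedge\vartheta$. The norm $|\vartheta|_{\omega^s}$ is bounded uniformly in $n$ and $s$, because $w$ is Lipschitz on compact subsets of $W_O$. We have $\frac d{ds}\int_{L^s}\phi=\int_{L^s}\beta\wedge\vartheta$. By (\ref{gam}),
\begin{equation}\label{mov}
\int_{L^s}\phi-\int_{L^0}\phi=o(1),
\end{equation}
uniformly in $s$, as long as the path stays in $M'$.

It remains to show that the path reaches $s=1$. The boundary $\partial M'$ is covered by images of known fibres, which form a compact family disjoint from $Q_0$. For large $n$, every point of $\partial M'$ also lies on a compact generalized special Lagrangian surface for $\omega^s$ that is close to one of these images. For the flat fibres this follows from McLean's theorem, since $\omega^s\to\bar\omega_0$ smoothly off $\mathcal C$. In a collar, $\omega^s$ is invariant under the second circle of $\T_\infty$, and its moment map $\nu^s$ converges uniformly to that of $\bar\omega_0$. There we take the level sets of $(\nu^s,\rho\circ G_\infty^{-1})$.

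These surfaces have intersection number zero with $L^s$. So if $L^s$ met one of them, it would be equal to it. This contradicts (\ref{mov}), because $\bar L$ is nonzero and supported in $Q_0$. Hence $L^s$ never meets $\partial M'$. By Gromov compactness a limit of the $L^s$ is again a torus leaf, so the path extends to $s=1$. The leaves $L^1$ converge to $\bar L$ by (\ref{mov}). \qed

\begin{prop}\label{lim}
For a limit cycle $L$, the set ${\rm spt}\,L\setminus\mathcal C$ is connected and contains smooth points of multiplicity one. Two distinct limit cycles can meet only in $\mathcal C$.
\end{prop}
\pf Off $\mathcal C$, the current $\bar L$ is an integral cycle whose tangent planes are $J$-complex lines. So it is a $J$-holomorphic curve, by the regularity theorem for such cycles \cite{RT}. Take an irreducible component, with multiplicity one. Its preimage in $\{\mu=0\}$ is a rectifiable current of finite mass. The boundary of this current is a flat 2-cycle with compact support in $\mathcal C$, so it vanishes by the constancy theorem. The preimage is thus a special cycle of period at most $\kappa$. By lemma \ref{per} it is all of $L$. So $\bar L$ is irreducible and has multiplicity one.

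Let $L'\neq L$ be a limit of leaves $L_n'$ at levels $\lambda_n'$. Suppose that $\bar L$ and $\bar L'$ meet. By irreducibility the intersection point is isolated, and it has positive local intersection number. Take the leaves at the levels $\lambda'_n$ given by lemma \ref{cross}. In a small ball about the point they converge to $\bar L$, as currents and, by monotonicity, in Hausdorff distance. For large $n$ they therefore meet the image of $L_n'$ without being equal to it. This is impossible for two leaves at the same level. \qed

\section{The global fibration}
\begin{theorem}\label{main}
Let $\Delta_0$ be a 4-dimensional reflexive polyhedron whose integral points generate the lattice, and let $P$ and $\omega_P$ be as above. For almost every $f$ there is $t_0>0$ with the following property. For almost every $t$ with $0<|t|<t_0$, the hypersurface $X=X_t$ has a K\"ahler form in the class $[\omega_P]|_X$ and a set $\mathcal B$ of generalized special Lagrangian cycles of class $e$ such that:
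\begin{enumerate}
\item With the weak topology, $\mathcal B$ is a closed connected topological 3-manifold. The supports of its members vary continuously and cover $X$.
\item There is a compact subset $\Sigma$ of a smooth, locally closed complex curve such that distinct members meet only in $\Sigma$. The resulting map $\pi:X\setminus\Sigma\to\mathcal B$ is continuous and onto, and it has connected fibres.
\item On an open subset of $X$ of full measure, $\pi$ is a smooth fibration by generalized special Lagrangian tori.
\item If $X$ is simply connected, then $\mathcal B$ is homeomorphic to $S^3$.
\end{enumerate}
\end{theorem}
\pf Take the form $\omega'/(AT)$. Let $\mathcal B$ consist of the known fibres, the cycles of proposition \ref{slab}, and the leaves and limit cycles of section 7. Let $\Sigma$ be the union, over the orbits $O$, of the sets $\mathcal C\cap Q$. We have shown that the members cover $X$ and meet only in $\Sigma$. Each has a smooth point of multiplicity one outside $\Sigma$, and its support minus $\Sigma$ is connected.

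We check that $\mathcal B$ is compact. Sequences outside $W$, or in a single piece of $W$, or in the hypersurfaces $H_j$, are handled by lemmas \ref{flat} and \ref{tf}, by Gromov compactness, and by the definition of limit cycles. It remains to consider members in slabs $W_j$ with $j\to\infty$. A limit $L$ has connected support in $H_\infty$, where $\omega'=dd^c\varphi_\infty$. By lemma \ref{inv}, $\T_\infty$ is tangent to $L$ and its moment map is constant on $L$. Then $d(\rho\circ G_\infty^{-1})$ vanishes along $L$, so this function is constant too, by the argument of that lemma. Thus $L$ is supported in one $\T_\infty$-fibre. The singular set of that fibre has dimension at most one, and its smooth part is connected by lemma \ref{per}. By the constancy theorem and the equality of periods, $L$ is that fibre.

Compactness and disjointness show that $\pi$ is continuous. Hence $\mathcal B$ is connected. Given $L\in\mathcal B$, take a small 3-disc transversal to $L$ at a smooth point outside $\Sigma$. By Allard's theorem, each nearby member meets the disc in exactly one point, which depends continuously on the member. Conversely, by continuity of $\pi$, each point of the disc near the centre lies on exactly one nearby member. This gives a chart of $\mathcal B$ and a local section of $\pi$, and it proves 1 and 2.

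For 3, remove the singular $\T_j$-fibres, the nodal cycles of the slabs, the hypersurfaces $H_\infty$, and the levels $\mu=0$ in the $W_O$. Together these have measure zero. The remaining known fibres form smooth fibrations. Any other remaining member is a 3-torus with a 3-dimensional family of deformations. These deformations are invariant by lemma \ref{inv}, so they reduce to leaves and are members. A nonzero deformation field has no zeros: either it changes the level, or it is a deformation field of a leaf. So they too form a smooth fibration.

For 4, note that $\Sigma$ lies in a submanifold of codimension four, so $X\setminus\Sigma$ is simply connected. Hence $\pi$ lifts to the universal cover of $\mathcal B$. The lift is constant on the connected fibres of $\pi$. It therefore gives a section of the cover, which is continuous because $\pi$ has local sections. So $\mathcal B$ is simply connected, and it is $S^3$ by the Poincar\'e conjecture \cite{MT}. \qed

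The polyhedra of the quintic and of its mirror satisfy our hypothesis, and both threefolds are simply connected \cite{BK}. This gives the following completion, for our metric, of corollaries 5.1 and 6.2 of \cite{sl2}.

\begin{co}
Almost every quintic $\{z_0z_1z_2z_3z_4=tf\}\subset\mathbb{CP}^4$ with $t$ small enough in terms of $f$, and almost every mirror quintic near the large complex limit, has a K\"ahler metric for which it is covered by a continuous family of generalized special Lagrangian cycles parametrized by $S^3$. The general member is a torus, and the family is a fibration outside a compact subset of a real surface.
\end{co}

\noindent{\bf Remark:} The map $\pi$ extends continuously to $X$ exactly when no two limit cycles pass through the same point of $\mathcal C$. This would follow from positivity of intersections at the points where the reduced metric $\bar\omega_0$ is singular. Joyce \cite{J2} proves results of this kind in flat $\C^3$. We have not been able to prove it for the metrics used here.

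\end{document}
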